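\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Paths}{\mathcal{P}}
\newcommand{\Lag}{\mathcal{L}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{The Computational Limits of Private Information Design\\ for Routing and Spatial Competition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a platform that observes random delays in a congested network and sends private route recommendations to a continuum of selfish agents. The complexity of minimizing expected travel time with such recommendations has been open. We determine the approximation threshold exactly. With polynomial latencies of degree $d$, full revelation is within a factor $\alpha_d$ of optimal, where $\alpha_d$ is the price of anarchy and $\alpha_1=4/3$. We prove that every smaller factor is NP-hard. This holds on series-parallel networks, with uncertainty only in the intercepts, and even when recommendations need only be approximately obedient. We also prove that the problem is strongly NP-hard on parallel links with affine latencies, a basic model of drivers choosing among locations. Both proofs use Lagrangian duality as a method for proving hardness.

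\smallskip
\noindent\textbf{\textit{Keywords: }}Information design, private signaling, nonatomic routing, hardness of approximation.
\end{abstract}

\section{Introduction}

Navigation services and ride-hailing platforms know more about current conditions than the drivers who use them. They see accidents, closures and demand surges as these occur. Drivers, however, choose for themselves, and they ignore the congestion that they impose on others. Good routes and attractive neighborhoods become overcrowded as a result.

A platform can pass on what it knows in two ways. It can publish a traffic map or a heat map that everyone sees. Or it can address drivers one by one, sending some along one route and some along another. The second lever is stronger, since it lets the platform hold different drivers at different beliefs. A driver may accept a slow road because that advice is sometimes a warning about the fast one.

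The public lever is well understood computationally. With affine latencies, full revelation is within $4/3$ of optimal, and doing better is NP-hard \citep{BCKS}. On series-parallel networks, which include parallel links, full revelation is exactly optimal when the slopes are positive and only the intercepts are random \citep{GHKK22}. The complexity of the private lever was left open in the survey of \citet{Dughmi}. To our knowledge, the subsequent literature has produced neither a general efficient algorithm nor a hardness proof for it. This paper answers the question.

We consider a unit mass of nonatomic agents who travel from one origin to one destination. The latency of an edge is a known function of its load plus a random intercept. The platform observes the intercepts and commits to a rule for sending private signals. It seeks to minimize expected travel time in equilibrium.

Our first result concerns parallel links with affine latencies. We show that the optimal private mechanism is strongly NP-hard to compute, and that the problem has no fully polynomial-time approximation scheme (FPTAS) unless P${}={}$NP. Parallel links also describe drivers who choose among locations with linear price curves. Revenue maximization with private signals in that setting is therefore hard as well, even if moving is free.

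Our main theorem gives the exact limit of efficient approximation. For latencies that are polynomials of degree at most $d$ with nonnegative coefficients, let
\[
\alpha_d=\Bigl(1-d\,(d+1)^{-(d+1)/d}\Bigr)^{-1}.
\]
This is the price of anarchy \citep{RT,R03}. It equals $4/3$ for $d=1$ and grows like $d/\ln d$. Full revelation is always an $\alpha_d$-approximation. We prove that it is NP-hard to achieve any smaller constant factor, already on series-parallel networks. Allowing agents a small constant average regret does not remove the obstacle.

Private advice can thus be very valuable while its value is computationally out of reach. In the instances behind the main theorem, the best public mechanism is to reveal everything, and private mechanisms either gain nothing over it or recover nearly the whole price of anarchy. It is NP-hard to tell which is the case.

Our method resembles the analysis of public signals by \citet{CW}. They use a potential function to show that information about intercepts acts only through posterior means. They then certify a pooling mechanism with a dual function that lies on one side of the payoff and touches it on the mechanism's support. We prescribe the dual prices first, and build the instance so that the height of the best dual function answers an NP-hard question.

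\paragraph{Related literature:}
The closest result is the $4/3$ hardness of \citet{BCKS} for public signals and affine latencies. Like them, we use costly states to imitate tolls or the removal of edges, an idea related to the network design reductions of \citet{R06}. Their theorem does not imply ours, since a lower bound on the cost of public mechanisms does not bind private ones. \citet{GHKK22,GHKK24} give algorithms for public signals under uncertain intercepts and uncertain demand.

\citet{DKM} illustrate the benefit of information design in small networks. \citet{ZS} formulate the private nonatomic problem as a moment problem and give a semidefinite hierarchy whose first level is exact for two affine links. \citet{YIF} solve a spatial competition problem with two locations and leave more locations open. Theorem~\ref{thm:parallel} shows that the nonatomic problem with many locations is intractable. \citet{ACC} characterize when private signals can attain the system optimum in affine networks whose link-path incidence matrix is injective. We show that this question is NP-hard without that restriction.

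For atomic singleton congestion games, \citet{ZNX} compute optimal private signals when the number of resources is constant. For many resources they prove hardness of a dual separation problem, and leave the design problem itself open. \citet{CCMG} study atomic agents who commit to obey before seeing their signals. \citet{FS} prove hardness for persuading one receiver who chooses a path, when the sender has her own payoffs. In our problem the platform's objective is the agents' own travel time, and the game has an essentially unique equilibrium.

Our two preliminary tools are not new. Potential functions for routing go back to \citet{BMW}, and appear with private information in \citet{WAO} and \citet{KST}. The certificates of \citet{CW} build on \citet{DM}. Pricing obedience constraints is standard; see \citet{DNPW} and \citet{SY}. Our contributions are the two constructions and the theorems that they yield.

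\section{Model and preliminaries}\label{sec:model}

\subsection{Networks and agents}
A directed network $(V,E)$ has one origin and one destination, and $\Paths$ is the set of routes between them. A \emph{flow} is a probability vector $f=(f_P)_{P\in\Paths}$. It puts load $x_e=\sum_{P\ni e}f_P$ on edge $e$. A state $\theta$ is drawn from a commonly known prior on a finite set. The latency of $e$ is
\[
\ell_e=g_e(x_e)+b_e(\theta),
\]
where $b_e(\theta)\ge0$ and $g_e$ is a polynomial with nonnegative coefficients and degree at most $d$. The case $d=1$ is called \emph{affine}. We write $\ell_P=\sum_{e\in P}\ell_e$ and $b_P=\sum_{e\in P}b_e$. The cost of a flow is
\[
C(f,\theta)=\sum_{P\in\Paths}f_P\,\ell_P .
\]
An instance lists the network, the prior and all coefficients as rational numbers.

\subsection{Platform's design problem}
A \emph{mechanism} consists of a finite signal set $T$ and a joint law of $(\theta,q)$, where $\theta$ follows the prior and $q$ is a probability vector on $T$. A share $q_t$ of the agents, chosen at random, receives signal $t$. Each agent sees only her own signal. The mechanism is \emph{public} if $q$ always puts all its mass on one signal.

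A strategy profile $\sigma$ gives the fraction $\sigma_{tP}$ of the recipients of $t$ who take route $P$. It induces the random flow $f_P=\sum_tq_t\sigma_{tP}$. It is an \emph{equilibrium} if $\sigma_{tP}>0$ implies $\E[q_t\ell_P]\le\E[q_t\ell_Q]$ for all $Q\in\Paths$. We call a joint law of $(\theta,f)$ an \emph{outcome}.

\begin{definition}[Obedience]
For an outcome, let $O_{PQ}=\E[f_P(\ell_P-\ell_Q)]$. The outcome is \emph{obedient} if $O_{PQ}\le0$ for all $P,Q\in\Paths$. It is \emph{$\eta$-obedient} if $\sum_P\max_QO_{PQ}\le\eta$.
\end{definition}

Obedience is the nonatomic form of Bayes correlated equilibrium \citep{BM}. The sum in the definition is the average regret of an agent who follows her recommendation. The platform's problem is
\begin{equation}\label{eq:opt}
\OPT=\inf\bigl\{\E[C(f,\theta)] : \text{the outcome is obedient}\bigr\}.
\end{equation}
The \emph{first best} is $\E[\min_fC(f,\theta)]$, which is at most $\OPT$.

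\subsection{Potential function and lower closures}
The first tool justifies \eqref{eq:opt} and shows that equilibrium selection plays no role.

\begin{proposition}\label{prop:potential}
The equilibria of a mechanism are the minimizers of the convex function
\[
\Phi(\sigma)=\E\Bigl[\sum_{e\in E}\int_0^{x_e}g_e(z)\,dz\Bigr]+\sum_{t,P}\sigma_{tP}\,\E[q_tb_P(\theta)].
\]
They all have the same expected cost, and they induce obedient outcomes. Conversely, every obedient outcome is induced by an equilibrium of some mechanism.
\end{proposition}

The intercepts enter $\Phi$ only through their posterior means given each signal. Pooling a rare and costly state into a signal therefore acts like a toll on the recipients of that signal.

The second tool bounds the cost of all mechanisms at once. Given \emph{prices} $\lambda_{PQ}\ge0$, define
\begin{equation}\label{eq:lag}
\Lag(f,\theta)=C(f,\theta)+\sum_{P,Q}\lambda_{PQ}f_P(\ell_P-\ell_Q),
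\qquad \nu(\theta)=\min_f\Lag(f,\theta).
\end{equation}
We call $\nu$ the \emph{lower closure} at these prices. It plays the part that the convex upper closure of revenue plays in \citet{CW}.

\begin{lemma}\label{lem:closure}
Every outcome satisfies
\[
\E[C]=\E[\nu(\theta)]+\E[\Lag-\nu(\theta)]-\sum_{P,Q}\lambda_{PQ}O_{PQ}.
\]
In particular, $\OPT\ge\E[\nu(\theta)]$.
\end{lemma}

An obedient outcome is thus nearly optimal if its priced constraints are tight and its flows nearly touch the closure.

\section{Parallel links with affine latencies}\label{sec:parallel}

In this section every route is a single link, so we identify $f$ with $x$. We encode the clique number of a graph in the optimal cost.

Let $(W,F)$ be the complement of a simple $3$-regular graph on $n\ge8$ vertices. It is regular of degree $\Delta=n-4$ and has $m=n\Delta/2$ edges. Put $D=\Delta+1$, and let $\omega$ be its clique number. Deciding whether $\omega\ge k$ is NP-hard, because maximum independent set is NP-hard in $3$-regular graphs \citep{Mohar}.

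We create one link for each vertex $u\in W$ and one for each edge $e\in F$, with latencies
\begin{equation}\label{eq:links}
\ell_u=\frac{\Delta x_u+\beta(\theta)}{2\Delta+1}+c_u(\theta),\qquad \ell_e=x_e+c_e(\theta).
\end{equation}
Link $i$ is \emph{open} if $c_i(\theta)=0$ and \emph{closed} if $c_i(\theta)=M$. We set
\[
M=5n^3,\qquad \eps=\frac1{1152\,n^{13}}.
\]
There are two kinds of states.
\begin{itemize}
\item For each $u\in W$, the \emph{local state} $\theta_u$ has probability $p=(1-\eps)/n$. Here $\beta=2$, the link $u$ and the $\Delta$ links $e\ni u$ are open, and all other links are closed.
\item The \emph{test state} $\theta_*$ has probability $\eps$. Here $\beta=2/D$ and all links are open.
\end{itemize}
An open link has latency at most $1$ under any flow.

\subsection{Characterization of the lower closure}
We set $\lambda_{ue}=2$ whenever $u\in e$, and set all other prices to zero. Define
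\[
\xi=\frac1{D^2},\qquad h=\frac{D+1}{D^2},\qquad
\gamma_j=\min_{y\in\mathbb R}\Bigl\{\frac{(1-Dy)^2}{m}-\Bigl(1-\frac1j\Bigr)y^2+\frac{2y}{D}\Bigr\}\quad(j\ge1).
\]
If $\theta_u$ is revealed, the equilibrium puts $\xi$ on $u$ and $h$ on each $e\ni u$, and all these links have latency $h$.

\begin{proposition}\label{prop:closure}
At the prices above, the following hold.
\begin{enumerate}
\item[(i)] $\nu(\theta_u)=h$ for every $u\in W$. If $x$ uses only links that are open in $\theta_u$, then
\[
\Lag(x,\theta_u)=h+\sum_{e\ni u}\Bigl(x_e-x_u-\frac1D\Bigr)^2 .
\]
\item[(ii)] $\nu(\theta_*)=\gamma_\omega$.
\item[(iii)] $\gamma_{j-1}-\gamma_j\ge n^{-6}$ for $2\le j\le n$.
\end{enumerate}
\end{proposition}

In a local state, the closure is touched at the full-information equilibrium. In the test state, it is touched by a flow whose vertex links form a maximum clique.

\subsection{Hardness of the optimal private mechanism}
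The next proposition shows that the closure gives the optimal cost up to second order in $\eps$.

\begin{proposition}\label{prop:value}
$0\le \OPT-\bigl((1-\eps)h+\eps\gamma_\omega\bigr)\le576\,n^7\eps^2$.
\end{proposition}

\begin{theorem}\label{thm:parallel}
Computing $\OPT$ is strongly NP-hard on parallel links with affine latencies, known positive slopes and random intercepts. The problem has no FPTAS unless $\mathrm P=\mathrm{NP}$.
\end{theorem}

To see why cliques matter, consider the agents sent to a vertex link $u$. They are tempted by the links $e\ni u$. The platform can reduce the temptation by congesting those links whenever it recommends $u$. A congested link $e=\{u,v\}$ deters the agents on both $u$ and $v$. The platform therefore gains from recommending adjacent vertices together, and it gains most from a large clique.

\medskip
\noindent\emph{Proof sketch.} The lower bound in Proposition~\ref{prop:value} is Lemma~\ref{lem:closure}. For the upper bound, we use a flow that touches the closure in the test state. This flow may violate some priced constraints and leave slack in others. We cancel each imbalance exactly by moving the flows in the local states a distance proportional to $\eps$. By Proposition~\ref{prop:closure}(i), this costs only a term of order $\eps^2$. The unpriced constraints hold because the agents fear closed links. The clique number affects the cost at order $\eps$, so it can be read off.

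\medskip
The theorem carries over to the spatial model of \citet{CW}. There, the price at location $i$ is a random market size minus a known multiple of the mass of agents present. Agents keep a fraction $1-r$ of the price, and the platform collects the rest. We fix any $r\in(0,1)$.

\begin{corollary}\label{cor:spatial}
If market sizes may be random at all locations, maximizing the platform's expected revenue over private mechanisms is strongly NP-hard, even with zero repositioning costs.
\end{corollary}

\section{Generalized results for series-parallel networks}\label{sec:sp}

\subsection{The approximation threshold}
We now allow routes with several edges, and any fixed degree $d\ge1$. We use the following result of \citet{R03}: in a game without uncertainty whose latencies are polynomials of degree at most $d$ with nonnegative coefficients, the equilibrium cost is at most $\alpha_d$ times the minimum cost. Applied in each state, it shows that full revelation costs at most $\alpha_d\cdot\OPT$.

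\begin{theorem}\label{thm:threshold}
Fix an integer $d\ge1$ and a rational $\delta\in(0,1)$. On series-parallel networks with latencies of degree at most $d$ and random intercepts, it is NP-hard to distinguish between the following cases.
\begin{enumerate}
\item[(i)] $\OPT\le1/\alpha_d+\delta$.
\item[(ii)] For every $\eta\ge0$, every $\eta$-obedient outcome has expected cost at least $1-\sqrt{d\eta}$.
\end{enumerate}
Consequently, it is NP-hard to approximate $\OPT$ within any constant factor below $\alpha_d$, whereas full revelation attains the factor $\alpha_d$.
\end{theorem}

The reduction starts from a 3SAT formula with $n$ variables. We may assume that no literal belongs to every clause, since such formulas are trivially satisfiable. The network has two branches in parallel.
\begin{itemize}
\item The \emph{highway} is an edge with latency $x^d$, followed by a bundle of parallel edges, one for each clause.
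\item The \emph{detour} is an edge with latency $1$, followed by $n$ pairs of parallel edges in series. The two edges of a pair stand for the two literals of a variable.
\end{itemize}
A highway route selects a clause, and a detour route selects a truth assignment. Clause edges and literal edges have latency zero unless they are \emph{blocked}, in which case they have latency $B=2n/\delta$.

The \emph{normal state} has probability $1-\delta$, and nothing is blocked in it. For each literal $v$, the \emph{literal state} $\theta_v$ has probability $\delta/(2n)$. It blocks the edge of the opposite literal $\bar v$ and the edges of all clauses that contain $v$.

The normal state is Pigou's example. Its cost is $1$ if everyone takes the highway, and $1/\alpha_d$ if the right share takes the detour. Agents on the detour must be made to fear every clause edge without fearing their own route. The next lemma shows that this is impossible unless their route is a satisfying assignment.

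\begin{lemma}\label{lem:falsify}
Let $P$ be a detour route whose assignment falsifies some clause, and let $Q(P)$ be the highway route through that clause. In every state that blocks an edge of $Q(P)$, an edge of $P$ is blocked too. Hence $\ell_P-\ell_{Q(P)}\ge1-x^d$ in every state, where $x$ is the load of the highway.
\end{lemma}

\noindent\emph{Proof sketch of Theorem~\ref{thm:threshold}.} If the formula is satisfiable, the platform recommends one satisfying route both in the normal state and in the states of its true literals. This pooling raises the posterior mean latency of every clause edge and leaves the recommended route untouched. If the formula is unsatisfiable, we put a common high price on the deviations $P\to Q(P)$. By Lemma~\ref{lem:falsify}, the lower closure is then close to $1$ in every state.

\subsection{Computing and implementing mechanisms}
The hardness is not confined to evaluating the optimum. On the instances above, the recommendations of any good mechanism reveal a satisfying assignment. Describing the mechanism by a sampling procedure therefore does not help.

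\begin{corollary}\label{cor:sample}
On the instances of Theorem~\ref{thm:threshold}, an obedient outcome with expected cost at most $1-\gamma$ sends an expected mass of at least $\gamma/d$ along routes that are satisfying assignments.
\end{corollary}

A variant of the construction settles the complexity of asking whether information alone can remove all inefficiency.

\begin{corollary}\label{cor:firstbest}
It is NP-hard to decide whether some obedient outcome attains the first best, even on series-parallel networks with affine latencies and random intercepts.
\end{corollary}

\appendix

\section{Discussion: Scope of the results}
Theorem~\ref{thm:threshold} is tight for every degree, on series-parallel networks and hence on general networks. For parallel links we rule out exact algorithms and an FPTAS, but we do not determine the best constant factor, which lies between $1$ and $4/3$ in the affine case. Both reductions use a number of states that grows with the input. They make no claim about a fixed number of states or about a shock at a single location.

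\section{Proofs of statements in Section \ref{sec:model}}

\noindent\emph{Proof of Proposition~\ref{prop:potential}.}
Loads are linear in $\sigma$ and each $g_e$ is nondecreasing, so $\Phi$ is convex. Its partial derivatives are $\partial\Phi/\partial\sigma_{tP}=\E[q_t\ell_P]$. The equilibrium conditions are therefore the first-order conditions for minimizing $\Phi$ over a product of simplices.

Let $\sigma,\sigma'$ be equilibria with loads $x,x'$. Adding their first-order conditions gives
\[
0\ge\bigl(\nabla\Phi(\sigma)-\nabla\Phi(\sigma')\bigr)\cdot(\sigma-\sigma')
=\E\Bigl[\sum_e\bigl(g_e(x_e)-g_e(x'_e)\bigr)(x_e-x'_e)\Bigr].
\]
Each summand is nonnegative, so $g_e(x_e)=g_e(x'_e)$ almost surely. The two equilibria thus have the same latencies. They also have the same expected cost, namely $\sum_t\min_P\E[q_t\ell_P]$.

In equilibrium, $O_{PQ}=\sum_t\sigma_{tP}\E[q_t(\ell_P-\ell_Q)]\le0$. Conversely, given an obedient outcome, take $T=\Paths$ and $q=f$. Following the signal is then an equilibrium. \hfill$\square$

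\medskip
\noindent\emph{Proof of Lemma~\ref{lem:closure}.}
Taking expectations in \eqref{eq:lag} gives the identity. The bound follows from $\Lag\ge\nu$ and $O_{PQ}\le0$. \hfill$\square$

\section{Proofs of statements in Section \ref{sec:parallel}}

We use the following classical inequality.

\begin{lemma}[\citealp{MS}]\label{lem:MS}
Let $(W,F)$ be a graph with clique number $\omega$, and let $(x_u)_{u\in W}$ be nonnegative with sum $y$. Then $2\sum_{\{u,v\}\in F}x_ux_v\le(1-1/\omega)y^2$. Equality holds when $x$ is uniform on a maximum clique.
\end{lemma}

\noindent\emph{Proof of Proposition~\ref{prop:closure}.}
For a flow $x$, put $y=\sum_{u\in W}x_u$, and put $w_e=x_u+x_v$ for $e=\{u,v\}$. Regularity gives
\[
\sum_{e\in F}w_e=\Delta y,\qquad \sum_{e\in F}w_e^2=\Delta\sum_{u\in W}x_u^2+2\sum_{\{u,v\}\in F}x_ux_v .
\]
In \eqref{eq:lag}, each term $x_u\ell_u$ has total coefficient $2\Delta+1$. Substituting \eqref{eq:links} and completing the square, we obtain
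\begin{align}
\Lag(x,\theta)&=\Delta\sum_ux_u^2+\beta y+\sum_ex_e^2-2\sum_ex_ew_e+\Gamma\notag\\
&=\sum_{e\in F}(x_e-w_e)^2-2\sum_{\{u,v\}\in F}x_ux_v+\beta y+\Gamma,\label{eq:square}
\end{align}
where
\[
\Gamma=\sum_{i\in W\cup F}c_ix_i+2\sum_{u\in W}\sum_{e\ni u}x_u(c_u-c_e).
\]

(i) Fix the state $\theta_u$, and let $z$ be the mass on closed links. The only open vertex link is $u$, and all links $e\ni u$ are open. Hence $c_v\ge c_e$ whenever $v\in e$, and $\Gamma\ge Mz$.

We have $\sum_{e\ni u}x_e=1-z-x_u$ and $\sum_{e\ni u}w_e\le\Delta x_u+z$. Drop the squares with $e\not\ni u$, and bound the others by the tangent inequality $s^2\ge2s/D-1/D^2$. Since $h=2/D-\Delta/D^2$, this gives
\[
\sum_{e\in F}(x_e-w_e)^2\ \ge\ \frac2D(1-2z-Dx_u)-\frac{\Delta}{D^2}\ =\ h-2x_u-\frac{4z}D .
\]
Every edge of the graph has a closed endpoint, so $\sum_{\{v,v'\}\in F}x_vx_{v'}\le z$. Also $\beta y\ge2x_u$. Therefore
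\[
\Lag(x,\theta_u)\ge h+\Bigl(M-2-\frac4D\Bigr)z\ge h .
\]

If $z=0$, then \eqref{eq:square} equals $\sum_{e\ni u}(x_e-x_u)^2+2x_u$. Because $\sum_{e\ni u}(x_e-x_u)=1-Dx_u$, this is the expression stated in (i). The flow with $x_u=\xi$ and $x_e=h$ for $e\ni u$ is feasible, since $\xi+\Delta h=1$. It attains the value $h$, since $h-\xi=1/D$.

(ii) Let $\psi_j(y)$ be the quadratic in the definition of $\gamma_j$. For $n\ge8$,
\[
D^2-m=\frac{n^2-8n+18}{2}\ge n-3=D .
\]
Hence $\psi_j$ is strictly convex, and its minimizer satisfies
\begin{equation}\label{eq:yj}
y_j=\frac{D^2-m}{D\bigl(D^2-(1-1/j)m\bigr)}\in\Bigl[\frac1{D^2},\frac1D\Bigr].
\end{equation}
In the test state, $\Gamma=0$ and $\sum_e(x_e-w_e)=1-Dy$. The Cauchy--Schwarz inequality and Lemma~\ref{lem:MS}, applied to \eqref{eq:square}, give $\Lag(x,\theta_*)\ge\psi_\omega(y)\ge\gamma_\omega$.

For equality, put $y_\omega/\omega$ on each vertex of a maximum clique and zero on the other vertices. Then set $x_e=w_e+(1-Dy_\omega)/m$ for each $e\in F$. These loads are nonnegative by \eqref{eq:yj}. Their sum is $y_\omega+\Delta y_\omega+1-Dy_\omega=1$, and both inequalities are tight.

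(iii) By \eqref{eq:yj},
\[
\gamma_{j-1}-\gamma_j\ge\psi_{j-1}(y_{j-1})-\psi_j(y_{j-1})=\frac{y_{j-1}^2}{j(j-1)}\ge\frac1{n^2D^4}\ge n^{-6}.
\]
\hfill$\square$

\medskip
\noindent\emph{Proof of Proposition~\ref{prop:value}.}
The lower bound follows from Lemma~\ref{lem:closure} and Proposition~\ref{prop:closure}. For the upper bound we construct an obedient outcome with one flow in each state.

\emph{Step 1: the flows.} In the test state, use a flow $x^*$ with $\Lag(x^*,\theta_*)=\gamma_\omega$. For $u\in e$, define
\[
t_{ue}=\frac{\eps}{p}\,x^*_u(\ell_u-\ell_e),
\]
with latencies evaluated at $(x^*,\theta_*)$. These latencies lie in $[0,1]$ and $p\ge1/(2n)$, so $|t_{ue}|\le\tau:=2n\eps$. Put
\[
a=\frac{\Delta}{2\Delta+1}\in\Bigl[\frac13,\frac12\Bigr],\qquad
\kappa=\frac{6\tau}{\xi}\le12n^3\eps\le\frac\xi2 .
\]

Fix $u\in W$. The function $s\mapsto(1+\Delta a)s(\xi-s)$ is at least $(\Delta/3)(\xi/2)\kappa=\Delta\tau$ at $s=\xi-\kappa$. It is at most $-\Delta\tau$ at $s=\xi+\kappa$. So there is an $s$ with $|s-\xi|\le\kappa$ and
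\begin{equation}\label{eq:root}
(1+\Delta a)\,s\,(\xi-s)=\sum_{e\ni u}t_{ue}.
\end{equation}
In state $\theta_u$, put no mass on closed links, and set
\[
x_u=s,\qquad x_e=h+a(s-\xi)+\frac{t_{ue}}{s}\quad(e\ni u).
\]
By \eqref{eq:root}, these loads sum to $\xi+\Delta h=1$. Since $s\ge\xi/2$,
\begin{equation}\label{eq:near}
|x_e-h|\le\frac\kappa2+\frac{2\tau}{\xi}\le\kappa .
\end{equation}
Thus the flow is feasible, and every open link carries at least $\xi/2$.

\emph{Step 2: priced constraints.} In state $\theta_u$ we have $\ell_u=h+a(s-\xi)$ and $\ell_e=x_e$ for $e\ni u$. Hence $x_u(\ell_u-\ell_e)=-t_{ue}$. Link $u$ is used only in $\theta_u$ and possibly in $\theta_*$, so
\[
O_{ue}=-p\,t_{ue}+p\,t_{ue}=0 .
\]

\emph{Step 3: the other constraints.} Let $i\ne j$ be links such that $(i,j)$ is not a priced pair. There is a local state in which $i$ is open and $j$ is closed. If $i=u$ is a vertex, take $\theta_u$. If $i=\{u,v\}$ is an edge, then $i$ is the only link open in both $\theta_u$ and $\theta_v$, so one of these two states will do.

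That state contributes at most $-p(\xi/2)(M-1)$ to $O_{ij}$. This is at most $-1$, since $M-1\ge4nD^2$. The other states contribute at most $1$ in total, because only open links are ever used. Hence $O_{ij}\le0$, and the outcome is obedient.

\emph{Step 4: the cost.} All priced constraints are tight, so Lemma~\ref{lem:closure} gives $\E[C]=\E[\nu]+\E[\Lag-\nu]$. In the test state, $\Lag=\nu$. In state $\theta_u$, Proposition~\ref{prop:closure}(i) and \eqref{eq:near} give
\[
\Lag-\nu=\sum_{e\ni u}\bigl((x_e-h)-(s-\xi)\bigr)^2\le4\Delta\kappa^2\le576\,n^7\eps^2 .
\]
\hfill$\square$

\medskip
\noindent\emph{Proof of Theorem~\ref{thm:parallel}.}
Let $2\le k\le n$, and put $A=(1-\eps)h+\eps\gamma_k$. This rational number is computable in polynomial time by \eqref{eq:yj}. Our choice of $\eps$ gives $576n^7\eps^2=\eps n^{-6}/2$. Propositions~\ref{prop:closure}(iii) and~\ref{prop:value} now imply
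\[
\omega\ge k\ \Rightarrow\ \OPT\le A+\tfrac12\eps n^{-6},
\qquad
\omega<k\ \Rightarrow\ \OPT\ge A+\eps n^{-6}.
\]
The instance has $O(n^2)$ links and $n+1$ states. All its numerators and denominators are bounded by a polynomial in $n$, so the problem is strongly NP-hard. Finally, $0<\OPT\le1$, so the relative gap between the two cases is at least $\eps n^{-6}/2$. This is inverse polynomial, and an FPTAS would decide whether $\omega\ge k$. \hfill$\square$

\medskip
\noindent\emph{Proof of Corollary~\ref{cor:spatial}.}
Turn each link $i$ into a location with price $M+1-\ell_i\ge0$. This price is linear in the mass at $i$, with a known slope and a random intercept. With free repositioning, maximizing $(1-r)$ times the expected price is the same as minimizing expected latency. The obedient outcomes are therefore unchanged. The platform's revenue is $r(M+1-C)$, and the claim follows from Theorem~\ref{thm:parallel}. \hfill$\square$

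\section{Proofs of statements in Section \ref{sec:sp}}

Throughout this appendix, $x$ is the load of the highway. In every state of the instance of Theorem~\ref{thm:threshold},
\begin{equation}\label{eq:pigou}
C\ge x^{d+1}+1-x,
\end{equation}
with equality when no blocked edge is used.

\medskip
\noindent\emph{Proof of Lemma~\ref{lem:falsify}.}
Let $K$ be the falsified clause. Its edge is the only edge of $Q(P)$ that can be blocked, and it is blocked only in the states $\theta_v$ with $v\in K$. Each such literal $v$ is false under $P$. So $P$ uses the edge of $\bar v$, which $\theta_v$ blocks as well. The blocking delay on $P$ is thus always at least that on $Q(P)$. The remaining latencies of the two routes are $1$ and $x^d$. \hfill$\square$

\medskip
\noindent\emph{Proof of Theorem~\ref{thm:threshold}.}
The network is series-parallel and has polynomial size. We show that satisfiable formulas give case (i) and unsatisfiable formulas give case (ii).

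\emph{Satisfiable formulas.} Let $P^*$ be the route of a satisfying assignment, and let $x^*=(d+1)^{-1/d}$. Use the following flows.
\begin{itemize}
\item In the normal state, send $x^*$ along any one highway route and $1-x^*$ along $P^*$.
\item In a state $\theta_v$ with $v$ true under $P^*$, send everyone along $P^*$.
\item In a state $\theta_v$ with $v$ false under $P^*$, send everyone along a highway route whose clause does not contain $v$.
\end{itemize}
No blocked edge is ever used. The cost is $1$ in each literal state. In the normal state it is $1-dx^*/(d+1)=1/\alpha_d$. The expected cost is therefore at most $1/\alpha_d+\delta$.

We check obedience. Whenever a highway route is recommended, it is a shortest route in the realized state. In the normal state, all highway routes have latency $1/(d+1)$ and all detour routes have latency $1$. In the state of a false literal, the recommended route has latency $1$ and every route has latency at least $1$.

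Whenever $P^*$ is recommended, its latency is $1$, so no detour route is better. Now let $Q$ be the highway route through a clause $K$. This clause contains a true literal $v$. In state $\theta_v$ we have $f_{P^*}=1$ and $\ell_Q=B$. Hence
\[
\E[f_{P^*}\ell_Q]\ge\frac{\delta}{2n}\,B=1\ge\E[f_{P^*}\ell_{P^*}].
\]
The outcome is obedient, and (i) holds.

\emph{Unsatisfiable formulas.} Every detour route $P$ now has a route $Q(P)$ as in Lemma~\ref{lem:falsify}. Fix $\lambda>0$. Put price $\lambda$ on each pair $(P,Q(P))$ and price zero on all other pairs. The detour routes carry total mass $1-x$. By \eqref{eq:pigou} and Lemma~\ref{lem:falsify},
\[
\Lag\ \ge\ x^{d+1}+1-x+\lambda(1-x)(1-x^d)\ =\ 1-(1-x^d)\bigl(1-(1+\lambda)(1-x)\bigr).
\]
If the last factor is negative, then $\Lag\ge1$. Otherwise, $1-x^d\le d(1-x)$ shows that the subtracted product is at most $d/(4(1+\lambda))$. Thus $\nu(\theta)\ge1-d/(4\lambda)$ in every state.

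An $\eta$-obedient outcome satisfies $\sum_PO_{P,Q(P)}\le\eta$, where the sum runs over detour routes. Here we use that $\max_QO_{PQ}\ge O_{PP}=0$ for every route $P$. Lemma~\ref{lem:closure} gives
\[
\E[C]\ge1-\frac d{4\lambda}-\lambda\eta .
\]
For $\eta>0$ take $\lambda=\frac12\sqrt{d/\eta}$, and for $\eta=0$ let $\lambda\to\infty$. This proves (ii).

\emph{The threshold.} Case (ii) gives $\OPT\ge1$. Given $\rho<\alpha_d$, choose $\delta$ with $\rho(1/\alpha_d+\delta)<1$. A $\rho$-approximation of $\OPT$ then decides 3SAT. The guarantee for full revelation was shown before the statement of the theorem. \hfill$\square$

\medskip
\noindent\emph{Proof of Corollary~\ref{cor:sample}.}
Let $P$ be a detour route that falsifies a clause. Obedience and Lemma~\ref{lem:falsify} give $\E[f_P(1-x^d)]\le0$. Since $x\le1-f_P$, it follows that $f_P=0$ almost surely. All detour flow is therefore on satisfying assignments. By \eqref{eq:pigou} and Bernoulli's inequality, $C\ge1-d(1-x)$. Hence $\E[C]\le1-\gamma$ implies $\E[1-x]\ge\gamma/d$. \hfill$\square$

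\medskip
\noindent\emph{Proof of Corollary~\ref{cor:firstbest}.}
Take the instance of Theorem~\ref{thm:threshold} with $d=1$ and $\delta=1/2$. Change the latency of the first detour edge from $1$ to $0$ in every literal state. In the normal state, the minimum cost is $3/4$, and it requires $x=1/2$. In a literal state, the minimum cost is $0$, and it requires $x=0$.

Suppose that $P^*$ is a satisfying route. In the normal state, split the agents equally between a highway route and $P^*$. In state $\theta_v$, send everyone along $P^*$ if $v$ is true, and along the route of the opposite assignment if $v$ is false. This attains the first best. Every recommendation is a shortest route in the realized state, except for $P^*$ in the normal state, which is beaten only by highway routes. For any highway route $Q$, the bound $\E[f_{P^*}\ell_Q]\ge1\ge\E[f_{P^*}\ell_{P^*}]$ holds as before. The outcome is therefore obedient.

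Suppose instead that the formula is unsatisfiable and that an outcome attains the first best. Some detour route $P$ has positive expected flow in the normal state, where $\ell_P-\ell_{Q(P)}=1/2$. In every literal state $x=0$, so the first assertion of Lemma~\ref{lem:falsify} gives $\ell_P-\ell_{Q(P)}\ge0$. Hence $O_{P,Q(P)}>0$, and the outcome is not obedient. \hfill$\square$

\end{document}
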